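\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}
\newcommand{\Prob}{\mathbb P}\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\fp}{\mathfrak p}\newcommand{\fq}{\mathfrak q}
\newcommand{\cP}{\mathcal P}\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}

\title{Limit laws and the variance exponent $5/3$ for random walks\\ in a Liouville quasi-periodic environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

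\begin{document}
\maketitle

\begin{abstract}
We find all subsequential quenched limit laws of $Z_T/T^\beta$, where $Z$ is a symmetric random walk in a generic smooth quasi-periodic environment with Liouville frequency. They are all laws on $\R$ if $0<\beta\le 1/2$, all one-sided laws if $1/2<\beta<5/6$, and all Dirac masses if $5/6\le\beta<1$. For every irrational frequency and every smooth symmetric environment we prove that $\ln T\ll\Var(Z_T)\ll T^{5/3}$, outside a set of phases of Hausdorff dimension zero. Both bounds are optimal. This disproves a conjecture of Dolgopyat, Fayad and Saprykina, who predicted the exponent $2$ in place of $5/3$.
\end{abstract}

\section{Introduction}

\subsection{Quasi-periodic random walks.}
Fix an irrational $\alpha$ and a function $\fp\in C^\infty(\T,(0,1))$, where $\T=\R/\Z$, and put $\fq=1-\fp$. Given a phase $x\in\T$, let $(Z_t)$ be the Markov chain on $\Z$ that starts at $0$ and jumps from $k$ to $k+1$ with probability $\fp(x+k\alpha)$, and to $k-1$ otherwise. We write $\Prob_x,\E_x,\Var_x$ for its law, expectation and variance.

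Let $\cP$ be the set of \emph{symmetric} functions $\fp$, those with $\int\ln\fp=\int\ln\fq$, with the $C^\infty$ topology. A property is \emph{generic} if it holds on a dense $G_\delta$ set. The frequency $\alpha$ is \emph{Liouville} if $\liminf_{q\to\infty}q^n\|q\alpha\|=0$ for every $n$, where $\|\cdot\|$ is the distance to $\Z$.

Dolgopyat, Fayad and Saprykina \cite{DFS} discovered that, for Liouville $\alpha$ and generic $\fp$, the walk behaves in entirely different ways along different sequences of times. We determine how far this can go.

\begin{itemize}
\item The walk can take any prescribed distribution at the scales $T^\beta$ with $\beta\le1/2$, and at the scales $(\ln T)^\gamma$ with $\gamma>1$.
\item Above the exponent $1/2$ it cannot move in both directions. From the exponent $5/6$ on, its position is asymptotically deterministic.
\item Its variance oscillates between $(\ln T)^{1+o(1)}$ and $T^{5/3-o(1)}$, and goes no further.
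\end{itemize}

\noindent{\sc Plan of the paper and outline of the proofs.}
The statements are in Section \ref{sResults}. Sections \ref{sPrel} and \ref{sFixed} deal with walks in a fixed potential. Section \ref{sBounds} proves the restrictions that every quasi-periodic walk obeys. Section \ref{sConstr} constructs environments that attain them, and Section \ref{sMain} concludes.

\smallskip\noindent{\bf The origin of the exponent $5/3$.}
Here is the picture behind the proofs. Near a resonance the walk feels a drift that varies smoothly on a long scale $L$. A typical starting point is far from the hilltops of the potential, so the walk follows this drift, and randomness accumulates only where the drift is small. If the drift dips to $\delta$ without changing sign, smoothness keeps it of that order along $L\sqrt\delta$ sites. Crossing this bottleneck takes time $L\delta^{-1/2}$, with variance $L\delta^{-5/2}$. The walk is then spread over the whole length $L$ when $\delta=L^{-2/5}$, that is, at time $T=L^{6/5}$.

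\smallskip\noindent{\bf Borrowed ideas.}
The scheme of perturbing a coboundary at a Liouville scale and concluding by a $G_\delta$ argument comes from \cite{DFS}. The passage time recursions are classical; see for instance \cite{Go}. The amplification of noise at a saddle-node is known for diffusions \cite{Re,GM}, and so is the Gaussian description of the exit from an unstable equilibrium \cite{Ba}.

\section{Results}\label{sResults}

\subsection{Earlier work.}
For Diophantine $\alpha$ the walk satisfies the Central Limit Theorem \cite{Si}. For Liouville $\alpha$, generic $\fp\in\cP$ and almost every $x$, Theorem A of \cite{DFS} provides three sequences of times $T$. Along the first, the walk stays within $16(\ln T)^2$ of the origin and has variance $O((\ln T)^4)$. Along the second, it has drift $T^{1-o(1)}$ and Gaussian fluctuations of size $T^{1/2+o(1)}$. Along the third, it drifts in both directions at scale $T^{1/5}$. The largest variance found there is $T^{1+o(1)}$, and it is conjectured in \cite[\S2.4]{DFS} that, generically,
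\begin{equation}\label{conj}
\limsup_{T\to\infty}\frac{\ln\Var_x(Z_T)}{\ln T}=2\qquad\text{for almost every }x.
\end{equation}

The other question raised there concerns the chain $x+Z_t\alpha$ on the circle. This chain is uniquely ergodic \cite{CG,Cz1} and mixing \cite{CD}; see \cite{Cz2} for higher dimensional tori. We know of no later progress on \eqref{conj} or on the scales above.

\subsection{Liouville walks.}
Let $\cM$ be the set of probability laws on $\R$, with the L\'evy metric. A law is \emph{one-sided} if it is carried by $[0,\infty)$ or by $(-\infty,0]$. For a positive sequence $a(T)$, let $\cL_x(a(T))\subset\cM$ be the closed set of limit points, as $T\to\infty$, of the law of $Z_T/a(T)$ under $\Prob_x$.

\begin{Main}\label{A}
Let $\alpha$ be Liouville, $0<\beta<1$ and $\gamma>1$. For generic $\fp\in\cP$ and almost every $x$,
\[
\cL_x(T^\beta)=\begin{cases}
\cM&\text{if }0<\beta\le 1/2,\\
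\{\text{one-sided laws}\}&\text{if }1/2<\beta<5/6,\\
\{\text{Dirac masses}\}&\text{if }5/6\le\beta<1,
\end{cases}
\qquad\text{and}\qquad \cL_x((\ln T)^\gamma)=\cM .
\]
\end{Main}

In particular two-sided drift occurs at scale $T^{1/2}$, and at no higher power of $T$.

\begin{Main}\label{B}
Let $\alpha$ be Liouville. For generic $\fp\in\cP$ the following hold.

(a) {\bf (Maximal spread)} For almost every $x$,
\[\limsup_{T\to\infty}\frac{\ln\Var_x(Z_T)}{\ln T}=\frac53 .\]
On the other hand, this upper limit equals $2$ for a residual set of $x$.

(b) {\bf (Localization)} For almost every $x$ and every $\gamma>1$ there are infinitely many $T$ with
\[\Prob_x\Big(\max_{t\le T}|Z_t|>(\ln T)^\gamma\Big)<T^{-2}\qquad\text{and}\qquad\Var_x(Z_T)<(\ln T)^\gamma .\]
\end{Main}

Thus \eqref{conj} is false, although it becomes true if ``almost every'' is replaced by ``generic''.

\subsection{Bounds for all frequencies.}
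The restrictions behind these theorems require neither genericity nor an arithmetic condition.

\begin{Main}\label{C}
Let $\alpha$ be irrational and $\fp\in\cP$.

(a) For all $x$ outside a set of Hausdorff dimension zero, $\Var_x(Z_T)=o(T^{5/3})$.

(b) For all $x$ outside a set of Hausdorff dimension zero and all $\beta>1/2$, every law in $\cL_x(T^\beta)$ is one-sided.

(c) For all $x$, $\Var_x(Z_T)/\ln T\to\infty$.

(d) For almost every $x$ and all $\gamma<1$, $|Z_T|/(\ln T)^\gamma\to\infty$ in $\Prob_x$-probability.
\end{Main}

No rate can be added to (a) or (c).

\begin{Main}\label{D}
For every positive sequence $\omega(T)\to0$ there is a Liouville $\alpha$ such that, for generic $\fp\in\cP$ and almost every $x$,
\[\limsup_{T\to\infty}\frac{\Var_x(Z_T)}{\omega(T)T^{5/3}}=\infty,\qquad
\liminf_{T\to\infty}\frac{\omega(T)\Var_x(Z_T)}{\ln T}=0 .\]
\end{Main}

\subsection{Open questions.}
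The generic set and the null set in Theorem \ref{A} depend on the exponents, so the theorem covers any countable family of exponents at once. We do not treat the scale $\gamma=1$.

\begin{question}
Can these sets be chosen independently of $\beta$?
\end{question}
\begin{question}
What replaces $5/3$ when $\fp$ has only a small number of derivatives?
\end{question}

\section{Preliminaries}\label{sPrel}

\subsection{The potential.}
Let $V:\Z\to\R$ have increments bounded by $D$. Put $c_k=e^{-V(k)}$ and $\pi_k=c_{k-1}+c_k$. The \emph{walk in the potential $V$} jumps from $k$ to $k+1$ with probability $c_k/\pi_k$, and to $k-1$ otherwise. It is reversible with respect to $(\pi_k)$. The ratios $\pi_k/c_k$ and $\pi_{k+1}/\pi_k$ lie between positive constants that depend only on $D$. We write $\mathbf P_i$ for the law of the walk started at $i$ (the default is $i=0$), and $\tau_j$ for the hitting time of $j$. The letters $c,C$ denote positive constants.

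The Carne--Varopoulos inequality \cite{Ca}, \cite[Theorem 13.4]{LP} states that
$\mathbf P_i(Z_t=j)\le2\sqrt{\pi_j/\pi_i}\,e^{-(j-i)^2/2t}$. Summing over $t$ gives
\begin{equation}\label{CV}
\mathbf P_i(\tau_j\le T)\le CT\exp\Big(\frac{V(i)-V(j)}2-\frac{(j-i)^2}{2T}\Big).
\end{equation}
Let $\Pi$ be the transition operator and $\nabla g(k)=g(k+1)-g(k)$. Whenever the sum converges,
\begin{equation}\label{Poisson}
\nabla g(k)=c_k^{-1}\sum_{j\le k}\pi_jr(j)\ \text{ for all }k\quad\Longrightarrow\quad(\Pi-I)g=r .
\end{equation}

\subsection{Coboundaries.}
The map $\fp\mapsto f=\ln(\fq/\fp)$ identifies $\cP$ with the Fr\'echet space $\cF$ of smooth functions on $\T$ of mean zero. The quasi-periodic walk has a potential with $V(k)-V(k-1)=f(x+k\alpha)$. The \emph{reflection} $(f,x)\mapsto(-f(-\,\cdot),-x)$ changes $Z$ into $-Z$.

For $u\in C^\infty(\T)$ put
\[\partial u=u-u(\cdot-\alpha),\qquad A_\pm=\int e^{\pm u},\qquad\Lambda=\Lambda(u)=A_+A_- .\]
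The \emph{coboundary} $\partial u$ has potential $u(x+k\alpha)$. Coboundaries are dense in $\cF$, since they include the trigonometric polynomials of mean zero.

The averages of a continuous $\varphi$ over long pieces of orbit converge uniformly to $\int\varphi$. Cutting into long blocks, we may therefore replace $\varphi(x+k\alpha)$ by $\int\varphi$ in sums with slowly varying weights. We call this \emph{averaging}.

\section{Random walks in a fixed potential}\label{sFixed}
In the first three lemmas the constants depend only on $D$, and $\mu_T$ is the law of $Z_T$.

\subsection{Equilibrium.}
\begin{lemma}\label{Local}
If $i$ and $j$ have the parity of $T$, then, with the sum taken over $k$ between $i$ and $j$,
\[\Big|\mu_T(j)-\mu_T(i)\frac{\pi_j}{\pi_i}\Big|\le CT^{-1/2}\sum_k\frac{\pi_j}{\pi_k}.\]
\end{lemma}
\begin{proof}
We have $\Pi^2=\kappa I+(1-\kappa)Q$, with $Q$ a Markov operator and $\kappa=\kappa(D)\in(0,1)$. Hence $\Pi^{2n}$ is a binomial average of the powers of $Q$. The binomial laws with $n$ and $n+1$ trials are at $\ell^1$ distance $O(n^{-1/2})$, so $\|\mu_{T+2}-\mu_T\|_1\le CT^{-1/2}$. For $k\not\equiv T \bmod 2$,
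\[\mathbf P(Z_{T+2}>k)-\mathbf P(Z_T>k)=\frac{c_{k-1}c_k}{\pi_k}\Big(\frac{\mu_T(k-1)}{\pi_{k-1}}-\frac{\mu_T(k+1)}{\pi_{k+1}}\Big).\]
The last bracket is therefore $O(T^{-1/2}/\pi_k)$. Now sum over $k$.
\end{proof}

\begin{lemma}\label{Valley}
Let $I=[k_-,k_+]$ with $k_-<0<k_+$. Suppose that on $I$ the potential is within $D$ of a function that is first nonincreasing and then nondecreasing. Choose an edge $(k,k+1)$ of $I$ with probability proportional to $c_k$, and let $\mu_T^*$ be the law of its endpoint with the parity of $T$. Then
\[\|\mu_T-\mu_T^*\|_1\le CT\max_\pm e^{(V(0)-V(k_\pm))/2}+C\Big(\sum_{k\in I}\frac{\pi_k}{\pi_0}\Big)^{1/2}e^{-cT/|I|^2}.\]
\end{lemma}
\begin{proof}
By \eqref{CV}, the first term bounds the probability of reaching $k_\pm$ by time $T$. So we may delete the edges outside $I$. Let $k_0$ be a minimum point of the comparison function. Then $\pi_k\le Cc_j$ for every edge $(j,j+1)$ between $k_0$ and $k$, and Cauchy--Schwarz gives
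\[\sum_k\pi_k(g(k)-g(k_0))^2\le C|I|^2\sum_jc_j(\nabla g(j))^2 .\]
Thus the spectral gap is at least $c|I|^{-2}$. The spectrum is symmetric about $0$ because the graph is bipartite. In the spectral expansion of $\mu_T$ the eigenvalues $\pm1$ contribute $\mu_T^*$. By Cauchy--Schwarz the others contribute at most the second term.
\end{proof}

\subsection{Concentration on a slope.}
It is important in the next lemma that the bound does not depend on the size of $U$.

\begin{lemma}\label{Slope}
Let $q\ge1$ be an integer and $V=W+U$, where $0<\delta\le W(k-1)-W(k)\le1/q$ for all $k$. Suppose that $U$ is bounded, and that any $q$ consecutive sites contain a site where $U\le\inf U+D$ and a site where $U\ge\sup U-D$. Then
\[\Var(Z_t)\le Cq^6(t\delta^{-2}+\delta^{-4}).\]
\end{lemma}
\begin{proof}
Normalize $\inf U=0$ and put $E=e^{\sup U}\ge1$. Let $w_k=\sum_{j\le k}e^{-W(j)}$, $m_k=\sum_{j\le k}\pi_j$ and $a_k=m_k/c_k$. Since $W$ varies by at most $1$ along $q$ consecutive sites,
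\[e^{-W(k)}\le w_k\le 2\delta^{-1}e^{-W(k)},\qquad cw_k/q\le m_k\le2w_k .\]
Hence $a_k\le4E/\delta$ everywhere, and $a_k\ge cE/q$ at one of any $q$ consecutive sites. Define $h$ by $h(0)=0$ and $\nabla h(k)=a_k$. Then
\begin{equation}\label{hgrowth}
|i-j|\le q+Cq^2E^{-1}|h(i)-h(j)|.
\end{equation}

By \eqref{Poisson}, $M_t=h(Z_t)-t$ is a martingale. The conditional variance of its step from $k$ is at most $\Gamma(k)=(c_ka_k^2+c_{k-1}a_{k-1}^2)/\pi_k$. We have
\[\sum_{j\le k}\pi_j\Gamma(j)\le2\sum_{j\le k}m_ja_j\le\frac{16E}\delta\sum_{j\le k}w_j\le\frac{32E}{\delta^2}w_k\le Rm_k,\qquad R:=\frac{CqE}{\delta^2}.\]
So \eqref{Poisson} yields $g$ with $(\Pi-I)g=\Gamma$, $g(0)=0$ and $0\le\nabla g\le R\nabla h$. In particular $g\le R\max(h,0)$. Therefore
\[\E M_t^2\le\E\sum_{s<t}\Gamma(Z_s)=\E g(Z_t)\le R(t+\E|M_t|),\]
which gives $\E M_t^2\le2Rt+R^2$. To conclude, apply \eqref{hgrowth} to two independent copies of $Z_t$.
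\end{proof}

\subsection{Passage times.}
Let $\sigma_k$ be the time that the walk needs to go from $k$ to $k+1$. These times are independent for $k\geq0$.

\begin{lemma}\label{Passage}
Fix $u\in C^\infty(\T)$. Let $V(k)=U_k+W(k)$ with $U_k=u(x+k\alpha)$. Suppose that the slopes $b_k=W(k-1)-W(k)$ satisfy $0<b_k\le\zeta$ and $|b_k^{-1}-b_{k-1}^{-1}|\le\zeta$ for all $k$. As $\zeta\to0$, uniformly in $x$, $W$ and $k$,
\[\E\sigma_k\sim2A_-e^{U_k}b_k^{-1},\qquad\Var\sigma_k\sim8A_-^2A_+e^{U_k}b_k^{-3},\qquad\E\sigma_k^3=O(b_k^{-5}).\]
\end{lemma}
\begin{proof}
We first claim that, for fixed $m\ge0$ and continuous $\varphi>0$,
\begin{equation}\label{conv}
\sum_{j\le k}e^{W(k)-W(j)}b_j^{-m}\varphi(x+j\alpha)\sim b_k^{-m-1}\int\varphi .
\end{equation}
Put $y=b_k(k-j)$. Then $|b_k/b_j-1|\le\zeta y$, and so $W(j)-W(k)\ge\zeta^{-1}\ln(1+\zeta y)$. Hence the weight $e^{W(k)-W(j)}(b_k/b_j)^m$ tends to $e^{-y}$ locally uniformly in $y$. For small $\zeta$ it is at most $(1+\zeta y)^{m-1/\zeta}\le(1+y/4)^{-2}$. Averaging proves the claim.

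With probability $c_k/\pi_k$ we have $\sigma_k=1$. Otherwise $\sigma_k$ is distributed as $1+\sigma_{k-1}+\sigma_k'$, with independent terms and $\sigma_k'$ a copy of $\sigma_k$. For $t_k^{(m)}=\E\sigma_k^m$ this gives
\[c_kt_k^{(m)}=\sum_{j\le k}\big(\pi_j+c_{j-1}r_j^{(m)}\big),\]
where $r_j^{(m)}$ is the sum of the mixed terms in the expansion of $\E(1+\sigma_{j-1}+\sigma'_j)^m$. (To justify the infinite sum, reflect the walk at $-n$ and use monotone convergence.)

For $m=1$ there are no mixed terms. Thus $t_k^{(1)}=2c_k^{-1}\sum_{j\le k}c_j-1$, and \eqref{conv} gives the first estimate. For $m=2$,
\[\pi_j+c_{j-1}r_j^{(2)}\sim2c_{j-1}t_{j-1}^{(1)}t_j^{(1)}\sim8A_-^2e^{-W(j)}e^{U_j}b_j^{-2}.\]
Now \eqref{conv} gives the second estimate, because $(t_k^{(1)})^2=O(b_k^{-2})$. Finally $r_j^{(3)}=O(b_j^{-4})$, which gives the third.
\end{proof}

\section{Bounds for all frequencies: proof of Theorem \ref{C}}\label{sBounds}

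\subsection{Separation of scales.}
Fix $0<\eps<10^{-3}$. In the proofs of (a) and (b), $T$ is a large power of $2$, $t\le T$ and $K=T^\eps$. Constants depend only on $f$, $\alpha$ and $\eps$. An event is \emph{negligible} if it has probability $O(T^{-2})$. Since $|Z_t|\le T$, such an event contributes $O(1)$ to second moments.

Remove from $f$ the Fourier modes with $|j|>K$. This changes $f$ by $O(T^{-3})$, so the old and new walks can be coupled to agree up to time $T$ off a negligible event. We work with the new function $f_K$.

Let $q\le K<q'$ be consecutive denominators of convergents of $\alpha$, let $p/q$ be the convergent, and put $\eta=q\alpha-p$. Note that $q\to\infty$ with $T$. We recall that $1/(2q')<|\eta|<1/q'$ and that $\|j\alpha\|\ge|\eta|$ for $0<|j|<q'$. Also, for $m\in\{q,q'\}$, any $m$ consecutive points of an orbit are $2/m$-dense in $\T$.

Solving in Fourier series, we get $f_K=\partial u_0$ with $\|u_0\|_{C^1}\le Cq'$. So each of the intervals $[0,q')$ and $(-q',0]$ contains a site where $V\le\inf V+C$. The strong Markov property and \eqref{CV} at these two sites show that, off a negligible event,
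\begin{equation}\label{range}
\max_{t\le T}|Z_t|\le q'+T^{1/2+\eps}.
\end{equation}

Now suppose that $q'\ge2K$. If $|j|\le K$ and $q\nmid j$, then $\|j\alpha\|\ge1/q-K/(qq')\ge1/(2q)$. Separating the modes divisible by $q$, we obtain
\[f_K=-F+\partial u,\qquad\|u\|_{C^1}\le Cq,\qquad\|F\|_{C^2}\le Cq^{-8}.\]
Here $F$ is a $1/q$-periodic trigonometric polynomial of degree at most $K$ and mean zero. Consequently
\[V=W+U,\qquad U(k)=u(x+k\alpha),\qquad W(k-1)-W(k)=b(k),\qquad b(y):=F(x+y\eta/q).\]
We have $|U|\le Cq\le CT^\eps$ and $|b|\le1/q$. The function $U$ satisfies the hypothesis of Lemma \ref{Slope} with $D\le C$.

We shall exclude sets $B_T$ of phases that are covered by $CK$ intervals of length $CT^{-\kappa}$. As $T$ runs over the powers of $2$, the set $\limsup B_T$ has Hausdorff dimension at most $\eps/\kappa$. The conclusions of (a) and (b) do not involve $\eps$, so letting $\eps\to0$ gives dimension zero.

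\subsection{Proof of (a).}
It suffices to show that $\Var_x(Z_t)\le CT^{5/3}q^{-2}$ for $t\le T$ and $x\notin B_T$. If $q'\le T^{5/6}/q$, this follows from \eqref{range} with $B_T=\emptyset$. So assume $q'>T^{5/6}/q$. Then $|\eta|\le qT^{-5/6}$, whence $|b'|\le T^{-5/6}$ and $|b''|\le Cq^{-8}T^{-5/3}$. Put
\[\delta=q^4T^{-1/3},\qquad\ell=\lceil5T\delta\rceil,\qquad w=\lfloor T^{1/2}\rfloor .\]
For large $T$ we have
\begin{equation}\label{Taylor}
\delta\le 1/q,\qquad w\sup|b'|\le\delta,\qquad\ell^2\sup|b''|\le\delta .
\end{equation}
The following two facts, and their mirror images, are consequences of \eqref{CV}.
\begin{itemize}
\item[(i)] If $b\le4\delta$ on $[k+1,k+\ell]$, then going from $k$ to $k+\ell$ within time $T$ is negligible. Indeed, the exponent in \eqref{CV} is at most $Cq-\delta\ell/2$, and $\delta\ell\ge T^{1/3}$.
\item[(ii)] If $b\ge\delta$ on $[k-w,k]$, then going from $k$ to $k-w$ within time $T$ is negligible. Here the exponent is at most $Cq-\delta w/2$, and $\delta w\ge T^{1/6}$.
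\end{itemize}

Let $B_T=\{x:\ |b(0)|\le2\delta,\ |b'(0)|>\delta/\ell\}$. This set is defined by inequalities on $F$ and $F'$, so it is a union of at most $CK$ intervals. On each of them $F$ is monotone, $|F|\le2\delta$ and $|F'|>q\delta/(\ell|\eta|)$. Each therefore has length at most $4\ell|\eta|/q\le CT^{-1/7}$.

Let $x\notin B_T$. If $|b(0)|\le2\delta$, then $|b|\le4\delta$ on $[-\ell,\ell]$ by \eqref{Taylor}. By (i) the walk stays in $[-\ell,\ell]$ off a negligible event. This suffices, as $\ell^2\le T^{5/3}q^{-2}$.

By symmetry, it remains to treat the case $b(0)>2\delta$. Since $F$ has mean zero, there is a first $y^*>0$ with $b(y^*)=\delta$. At this point $b'(y^*)\le0$. Thus \eqref{Taylor} gives
\[b\ge\delta\ \text{ on }[-w,y^*],\qquad b\le2\delta\ \text{ on }[y^*,y^*+\ell].\]
Put $k^*=\lfloor y^*\rfloor$, and let $\widetilde Z$ be the walk obtained by replacing $b$ with $\max(b,\delta)$. Couple the two walks so that they agree until they hit $-w$ or $k^*$. By (ii), hitting $-w$ by time $T$ is negligible. Once they have hit $k^*$, (i) and (ii) keep $Z$ in $[k^*-w,k^*+\ell]$ and $\widetilde Z$ in $[k^*-w,\infty)$. Hence, off a negligible event,
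\[|Z_t-\min(\widetilde Z_t,k^*)|\le w+\ell\qquad\text{for all }t\le T.\]
Taking the minimum with a constant does not increase the variance. Lemma \ref{Slope}, applied to $\widetilde Z$, now gives
\[\Var_x(Z_t)\le C\big(q^6T\delta^{-2}+q^6\delta^{-4}+\ell^2\big)\le CT^{5/3}q^{-2}.\tag*{\qed}\]

\subsection{Proof of (b).}
Fix $\beta>1/2$ and take $\eps<(\beta-1/2)/10$. We show that, outside a set of dimension zero,
\begin{equation}\label{oneside}
\min\big(\Prob_x(Z_t>\xi t^\beta),\ \Prob_x(Z_t<-\xi t^\beta)\big)\to0\qquad\text{for every }\xi>0 .
\end{equation}
This property persists when $\beta$ increases, so countably many $\beta$ suffice.

Let $T/2<t\le T$. If $q'\le T^{\beta-\eps}$, both probabilities are negligible by \eqref{range}. Otherwise put $\ell=\lceil T^{1/2+\eps}\rceil$, and let $B_T$ be the set of $x$ for which $b$ takes both signs on $[-\ell,\ell]$. A nonzero $F$ has at most $2K$ zeros, so $B_T$ is covered by $2K$ intervals of length $CT^{1/2-\beta+2\eps}$. If $b\ge0$ on $[-\ell,\ell]$, then $V(0)-V(-\ell)\le CT^\eps$, whereas $\ell^2/T\ge T^{2\eps}$. By \eqref{CV}, reaching $-\ell$ is negligible. The case $b\le0$ is symmetric. Since $\ell=o(T^\beta)$, \eqref{oneside} follows. \qed

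\subsection{Proof of (c) and (d).}
Now $T$ is any large integer. By averaging, $V(i)-V(j)=o(\ln T)$ uniformly for $|i-j|\le\ln T$. So Lemma \ref{Local} gives
\begin{equation}\label{ratio}
\mu_T(j)\ge\mu_T(i)\,\pi_j/\pi_i-T^{-1/3}\qquad\text{if }|i-j|\le\ln T\text{ and }i\equiv j \bmod 2 .
\end{equation}

(c) Fix $A>0$, and let $q\le\frac14\ln T<q'$ be consecutive denominators. Put $r=\lceil A\sqrt{\ln T}/q\rceil$ and $m=2rq$. For large $T$ we have $A\sqrt{\ln T}\le m\le\ln T$ and $m\|m\alpha\|\le4r^2q/q'\le4$. Indeed, this is clear if $r=1$; otherwise $rq\le2A\sqrt{\ln T}$ and $r^2q/q'\le16A^2/q$. It follows that
\[|V(i+m)+V(i-m)-2V(i)|\le m\|m\alpha\|\sup|f'|\le4\sup|f'| .\]
Hence $\pi_{i+m}+\pi_{i-m}\ge c\pi_i$, with $c$ independent of $A$. Let $J=\{i:|i-\E_xZ_T|<m/2\}$. The sets $J$, $J+m$ and $J-m$ are disjoint, so \eqref{ratio} gives $1-\mu_T(J)\ge c\mu_T(J)-o(1)$. Thus $\Var_x(Z_T)\ge c'm^2\ge c'A^2\ln T$, with $c'$ independent of $A$.

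(d) Let $\ell$ be the power of $2$ with $\ell\le\ln T<2\ell$, and put $\rho_\ell(x)=\pi_0/\sum_{|j|\le\ell}\pi_j$. Summing \eqref{ratio} over $j$ gives $\mu_T(i)\le C\rho_\ell(x+i\alpha)$. Also $\sum_{i=0}^\ell\rho_\ell(x+i\alpha)\le1$, so $\int\rho_\ell\le1/\ell$. For $0<\gamma'<1$ the series $\sum_\ell\sum_{|i|\le\ell^{\gamma'}}\rho_\ell(x+i\alpha)$, over the powers of $2$, is therefore integrable. Hence $\Prob_x(|Z_T|\le\ell^{\gamma'})\to0$ for almost every $x$. Let $\gamma'$ tend to $1$ along a sequence. \qed

\section{Liouville environments}\label{sConstr}
From now on $\alpha$ is Liouville. A property holds \emph{typically} if it holds for generic $f\in\cF$ and almost every $x$.

\subsection{Perturbation of a coboundary. The $G_\delta$ argument.}
Choose integers $q_n$, possibly negative, with $|q_n|\to\infty$ and
\[q_n\alpha\equiv1/N_n \pmod 1,\qquad N_n\ge|q_n|^n .\]
Take $u\in C^\infty(\T)$, a period $P\ge1$, and smooth $P$-periodic \emph{profiles} $\Psi_n:\R\to\R$. Put $L=N_n/P$ and $f_n=\partial\big(u+\Psi_n(Pq_n\,\cdot)\big)$. The potential of $f_n$ is exactly
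\[V(k)=u(x+k\alpha)+\Psi_n(s+k/L),\qquad\text{where }s=Pq_nx \bmod P .\]
Our profiles will satisfy $\|\Psi_n\|_{C^r}\le C_rH$ for all $r$, where the height $H=H_n$ is such that
\begin{equation}\label{small}
|q_n|^rH/L\to0\qquad\text{for every }r .
\end{equation}
Then $f_n\to\partial u$ in $\cF$. Condition \eqref{small} holds whenever $H\le L^{1-\kappa}$ for a fixed $\kappa>0$. Below, limits are taken as $n\to\infty$ and are uniform in the phases considered. Constants may depend on $u$ and on the shape of the profiles.

\begin{lemma}\label{Baire}
Let $\cQ_T\subset\cF\times\T$, $T\ge1$, be open sets, and let $\theta>0$. Suppose that for a dense set of coboundaries $\partial u$ there are profiles as above and a finite union of intervals $J\subset\R/P\Z$, of relative measure at least $\theta$, with the following property. For each $m$ and all large $n$, every $x$ with $s\in J$ satisfies $(f_n,x)\in\cQ_T$ for some $T\ge m$. Then, typically, $(f,x)\in\cQ_T$ for infinitely many $T$.

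If the hypothesis holds with $J$ a single point, the conclusion holds for generic $f$ and a residual set of $x$.
\end{lemma}
\begin{proof}
Let $G_m(f)$ be the open set of $x$ such that $(f,x)\in\cQ_T$ for some $T\ge m$. For a rational interval $I$, consider the set of $f$ with $|G_m(f)\cap I|>\theta|I|/2$. It is open by Fatou's lemma. It is dense because $\{x:s\in J\}$ is $1/|q_n|$-periodic and has measure at least $\theta$. If $f$ lies in all these sets, then $\bigcap_mG_m(f)$ has density at least $\theta/2$ in every rational interval. By the Lebesgue density theorem it has full measure. For the last assertion, use the condition $G_m(f)\cap I\ne\emptyset$ instead.
\end{proof}

The law of $(Z_t)_{t\le T}$ depends continuously on $(f,x)$, so all the strict inequalities used below define open sets $\cQ_T$. To prove that $\cL_x(a(T))$ typically contains a given closed set of laws, it suffices to treat countably many laws $\nu$ in that set and countably many $\eps>0$. For each pair we check the hypothesis of Lemma \ref{Baire} for the property that the law of $Z_T/a(T)$ is within $O(\eps)$ of $\nu$.

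\subsection{Valleys.}
\begin{proposition}\label{pValley}
Let $a(T)=T^\beta$ with $0<\beta<1/2$, or $a(T)=(\ln T)^\gamma$ with $\gamma>1$. Then typically $\cL_x(a(T))=\cM$.
\end{proposition}
\begin{proof}
Given $\nu$ and $\eps$, choose $R\ge1$ and a smooth function $\psi$ of period $P=2R+4$ such that the law $\nu'$ with density proportional to $e^{-\psi}\mathbf 1_{[-R,R]}$ is within $\eps$ of $\nu$. Let $\chi$ be smooth and $P$-periodic, zero on $[-R,R]$, and strictly increasing in $|y|$ for $R\le|y|\le R+1$. Let $T$ be the least integer with $a(T)\ge L$. Then $a(T)\sim L$, and $L^{2+\kappa}\le T\le\exp(L^{1-2\kappa})$ for some $\kappa>0$.

Take $\Psi_n=\psi+L^{1-\kappa}\chi$ and $J=(-\eps,\eps)$. Apply Lemma \ref{Valley} on $I=\{k:|s+k/L|\le R+1\}$. We have $V(k_\pm)-V(0)\ge cL^{1-\kappa}$ and $\sum_I\pi_k\le CL\pi_0$, so $\|\mu_T-\mu_T^*\|_1\to0$. By averaging, the law of $s+k/L$ under $\mu_T^*$ tends to $\nu'$. Hence the law of $Z_T/a(T)$ is eventually within $3\eps$ of $\nu$.
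\end{proof}

\begin{lemma}\label{Well}
Let $P=1$, $\Psi_n(y)=-H\cos2\pi y$ with $L^{1/2}\le H\le L$, and $|s|<1/4$. For $T=\lceil e^{H/8}\rceil$,
\[\Prob_x\Big(\max_{t\le T}|Z_t|>L\Big)\le CT^{-3},\qquad\Var_x(Z_T)\le CL^2/H\le C(L/H)^2\ln T .\]
\end{lemma}
\begin{proof}
Take $I=\{k:|s+k/L|\le1/2\}$. Then $V(k_\pm)-V(0)\ge H-C$, and \eqref{CV} gives the first bound. Since $\sum_I\pi_k\le CLe^{2H}\pi_0$, Lemma \ref{Valley} gives $\|\mu_T-\mu_T^*\|_1\le CT^{-3}$. On $I$ the weights $c_k$ are comparable to a fixed multiple of $\exp(-2H\sin^2\pi(s+k/L))$. So $\mu_T^*$ has variance at most $CL^2/H$.
\end{proof}

\subsection{Bottlenecks.}
\begin{lemma}\label{Neck}
Let $\nu$ be a law on $[0,\infty)$ and $0<\eps<1/4$. There are a period $P$ and an interval $J$, depending only on $\nu$ and $\eps$, with the following property. For every $u$ and all heights $H\ge L^\kappa$ satisfying \eqref{small}, where $\kappa>0$, there are profiles such that, if $n$ is large and $s\in J$, the law of $Z_T/L$ is within $4\eps$ of $\nu$ at some time
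\[T\sim C_0\Lambda L^2H^{-4/5},\qquad C_0=2\pi(4/3\pi)^{1/5}.\]
\end{lemma}
\begin{proof}
\emph{Step 1. The profile.} Let $\Phi$ be the standard normal distribution function. Choose $R$ and a smooth $g:(0,R+1]\to\R$ such that $g'>0$, $g(y)=\mathrm{const}-1/y$ near $0$, and $g(y_0)=0$ for some $y_0<R$. We also require that every law whose distribution function equals $\Phi\circ g$ on $(0,R]$ be within $\eps$ of $\nu$. To obtain such a $g$, approximate $\nu$ by a law with a smooth positive density on $(0,\infty)$, apply $\Phi^{-1}$ to its distribution function, and modify the result near $0$.

Put $P=R+3$. Take smooth $P$-periodic functions $B$ and $\chi$ of mean zero such that
\[B(y)=y^2\ \text{ on }[-1,0],\qquad B=1/g'\ \text{ on }(0,R+1],\qquad\chi=1\ \text{ on }[-1,R+1].\]
Note that $B(y)=y^2$ on both sides of $0$. Define
\[\delta=\Big(\frac{3\pi}{4H}\Big)^{2/5},\qquad\Psi_n'=-H(B+\delta\chi),\qquad\Psi_n(0)=0,\qquad J=(-2\eps,-\eps).\]
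We call the set of $k$ with $s+k/L\in[-1,R+1]$ the \emph{window}. Over any fixed fraction of the window the potential drops by at least $cH$. By \eqref{CV}, the probability of backtracking over such a stretch within time $L^3$ tends to $0$. So when we compute hitting times in the window, we may extend the slopes $b_k$ of $\Psi_n(s+k/L)$ by constants outside it.

\emph{Step 2. Hitting times.} On the window we have $|B'|\le C\sqrt B$. Hence
\[b_k\sim\frac HL\big(B(s+k/L)+\delta\big),\qquad|b_k^{-1}-b_{k-1}^{-1}|\le CH^{-1}\delta^{-3/2}\le CH^{-2/5},\]
and Lemma \ref{Passage} applies. For fixed $y\in(0,R+1)$, let $\tau(y)$ be the hitting time of $\lfloor(y-s)L\rfloor$. It is the sum of the $\sigma_k$ with $0\le k<\lfloor(y-s)L\rfloor$. Put $\Theta=2\Lambda L^2/H$. By averaging,
\begin{align*}
\E\tau(y)&\sim\Theta\int_s^y\frac{dz}{B+\delta}\sim\pi\Theta\delta^{-1/2}=C_0\Lambda L^2H^{-4/5},\\
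\Var\tau(y)&\sim\frac{8\Lambda^2L^4}{H^3}\int_s^y\frac{dz}{(B+\delta)^3}\sim\frac{8\Lambda^2L^4}{H^3}\cdot\frac{3\pi}8\delta^{-5/2}=\Theta^2,\\
\sum_k\E\sigma_k^3&\le CL^6H^{-5}\delta^{-9/2}\le C\Theta^3H^{-1/5}.
\end{align*}
By Lyapunov's theorem, $(\tau(y)-\E\tau(y))/\Theta$ is asymptotically standard normal. Summing $\E\sigma_k$ only over the sites between $y_0$ and $y$, we also get
\[\frac{\E\tau(y)-\E\tau(y_0)}\Theta\to\int_{y_0}^y\frac{dz}B=g(y).\]

\emph{Step 3. The position.} Take $T=\lceil\E\tau(y_0)\rceil$. Step 2 gives $\Prob_x(\tau(y)>T)\to\Phi(g(y))$. Since the walk does not backtrack, $\Prob_x(s+Z_T/L\le y)\to\Phi(g(y))$ for every $y\in(0,R]$. As $|s|<2\eps$, the lemma follows.
\end{proof}

\begin{proposition}\label{pNeck}
For $1/2<\beta<5/6$, typically $\cL_x(T^\beta)$ contains all one-sided laws.
\end{proposition}
\begin{proof}
In Lemma \ref{Neck} take $H=(C_0\Lambda L^{2-1/\beta})^{5/4}$, so that $T^\beta\sim L$. The exponent $\frac54(2-1/\beta)$ lies in $(0,1)$ exactly when $1/2<\beta<5/6$. Lemma \ref{Baire} now gives the laws on $[0,\infty)$, and the reflection gives those on $(-\infty,0]$.
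\end{proof}

\subsection{Hills.}
\begin{proposition}\label{pHill}
Let $\beta<1$. Typically, $\Prob_x(Z_T>T^\beta)>1/2$ for infinitely many $T$. For generic $f$ and a residual set of $x$, $\Var_x(Z_T)>T^{2\beta}$ for infinitely many $T$.
\end{proposition}
\begin{proof}
Choose $\kappa\in(0,1/2)$ with $\beta(1+2\kappa)<1$. Put $P=1$, $H=L^{1-\kappa}$, $\Psi_n(y)=H\cos2\pi y$ and $T=\lceil L^{1+2\kappa}\rceil$. Let $|s|<1/16$ and $I=\{k:|s+k/L|\le1/4\}$.

The expected number of visits to $k$ before leaving $I$ is at most $\pi_k\sum_jc_j^{-1}$, where the sum runs over the edges from $k$ to the nearer exit. With $y=|s+k/L|$, the potential drops by at least $cHyi/L-C$ along the first $i$ of these edges. So the expected number of visits is at most $C\min(L,1+L/(Hy))$. Summing over $k$, the expected exit time is at most $CL^2H^{-1}\ln L=o(T)$. By \eqref{CV}, with probability tending to $1$, the walk does not return to $\{k:|s+k/L|\le1/8\}$ between its exit and time $T$.

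If $s\in(1/32,1/16)$, then \eqref{CV} also prevents the walk from climbing to the hilltop, so $\Prob_x(Z_T\ge L/16)\to1$. If $s=0$, the sums $\sum c_j^{-1}$ over the two halves of $I$ are comparable. Each exit then has probability at least $c$, and $\Var_x(Z_T)\ge cL^2$. Since $T^\beta=o(L)$, the two parts of Lemma \ref{Baire} apply.
\end{proof}

\subsection{The diffusive scale.}
At $\beta=1/2$ there is not enough time to reach equilibrium in a valley. A hilltop produces any law, but only for a fraction of the phases that tends to $0$ as $\Lambda\to\infty$. We therefore nest many hilltops inside one profile.

We use Stone's theorem \cite{St} in the following form. Let $X^n$ be diffusions, or birth and death processes, with generators $\frac d{dm_n}\frac d{dS_n}$. Suppose that $S_n$ converges locally uniformly to an increasing homeomorphism $S$ of $\R$, that $m_n$ converges vaguely to a measure $m$ with positive continuous density, and that the starting points converge. Then $X^n$ converges in law, as a process, to the diffusion with generator $\frac d{dm}\frac d{dS}$.

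Fix a profile $\Psi_n=\Psi$ independent of $n$. Run the walk with a Poisson clock, and rescale space by $L$ and time by $L^2$. The scale increments are then $1/(Lc_k)$ and the speed masses are $\pi_k/L$. By averaging, they converge to $dS=A_+e^\Psi dy$ and $dm=2A_-e^{-\Psi}dy$. The law of large numbers removes the clock. Thus $s+Z_{\lfloor tL^2\rfloor}/L$ converges to the diffusion $X^\Psi$ started at $s$ with generator
\begin{equation}\label{gen}
\frac1{2\Lambda}\big(g''-\Psi'g'\big).
\end{equation}

\begin{proposition}\label{pHalf}
Typically $\cL_x(T^{1/2})=\cM$.
\end{proposition}
\begin{proof}
Fix $\nu$ and $\eps$. Call $s$ \emph{good} for $\Psi$ if, for some $t>0$, the law of $(X^\Psi_t-s)/\sqrt t$ is at distance less than $\eps$ from $\nu$. The good set is open and periodic. Let $\theta(\Psi)$ be its relative measure. We shall find $\theta_0>0$, $\Lambda_0$ and $P$, depending only on $\nu$ and $\eps$, such that the supremum over smooth $P$-periodic profiles satisfies
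\begin{equation}\label{theta}
\sup_\Psi\theta(\Psi)\ge\theta_0\qquad\text{whenever }\Lambda\ge\Lambda_0 .
\end{equation}

This is enough. Coboundaries with $\Lambda\ge\Lambda_0$ are dense, because $\Lambda(u+A\cos(2\pi q_n\,\cdot))\to\infty$ as $A\to\infty$, uniformly in $n$. For each of them, choose $\Psi$ and a finite union $J$ of closed intervals of good points, of relative measure at least $\theta_0/2$. By compactness finitely many times $t$ serve all of $J$. The convergence to \eqref{gen} then verifies the hypothesis of Lemma \ref{Baire}.

\emph{Step 1. One hilltop.} Choose $y_0\in\R$ and an increasing smooth diffeomorphism $h$ of $\R$, equal to the identity near $0$ and affine near $\pm\infty$, with the following property: if $\xi$ is normal with mean $y_0$ and variance $1/2$, then the law of $h(\xi)$ is within $\eps/2$ of $\nu$. To do so, approximate $\nu$ by a law with a smooth positive density, choose $y_0$ so that this law and $\xi$ give the same mass to $(0,\infty)$, and modify the monotone rearrangement near $0$ and $\pm\infty$.

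Define $\lambda>1$ by $\Lambda=e^{2\lambda}/\lambda$, and put $\varrho=e^{-\lambda}$. Let $\Delta>|y_0|+1$, and let $\Lambda$ be so large that $h$ is the identity on $[-\Delta\varrho,\Delta\varrho]$. Let $\sigma$ be any smooth periodic function with
\begin{equation}\label{sigma}
0<\sigma\le\Lambda^{-1/2}\ \text{ on }\R,\qquad\sigma=\Lambda^{-1/2}\ \text{ on }[-\Delta\varrho,\Delta\varrho].
\end{equation}
With $\mathcal W$ a Brownian motion and $|y-y_0|\le1$, consider
\[dY=\lambda Y\,dt+\frac{\sigma(h(Y))}{h'(Y)}\,d\mathcal W,\qquad Y_0=\varrho y .\]
Then $h(Y)$ is a diffusion with coefficient $\sigma$ and a smooth drift, which we denote by $v_\sigma$. Moreover
\[e^{\lambda(1-t)}Y_t=y+\int_0^t\sqrt\lambda\,e^{-\lambda r}\tilde\sigma_r\,d\mathcal W_r .\]
Here $|\tilde\sigma_r|\le\sup(1/h')$, and $\tilde\sigma_r=1$ until the exit time $\tau$ of $Y$ from $[-\Delta\varrho,\Delta\varrho]$. By It\^o's isometry, $Y_1$ differs from a normal variable with mean $y$ and variance $1/2$ by a term whose second moment is at most $C\,\E e^{-2\lambda\tau}+e^{-2\lambda}$.

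The variable $\lambda\tau$ is distributed as the exit time from $[-\Delta,\Delta]$ of the solution of $dY=Y\,dt+d\mathcal W$, $Y_0=y$. Its law does not depend on $\Lambda$ or $\sigma$, and it tends to infinity with $\Delta$. By Doob's inequality, $\sup_{t\le1}|Y_t|$ is tight, uniformly in all the parameters.

Consequently we can fix $\Delta$, $R\ge1$, $\Lambda_0$ and a closed interval $J_0\subset(-\Delta,\Delta)$ around $y_0$, depending only on $\nu$ and $\eps$, so that the following holds for $\Lambda\ge\Lambda_0$. First, $2\Delta\varrho<1$. Second, if $\sigma$ satisfies \eqref{sigma} and a diffusion $X$ has coefficients $\sigma,v_\sigma$ on $[-R,R]$ and starts in $\varrho J_0$, then the law of $X_1-X_0$ is at distance less than $\eps$ from $\nu$.

\emph{Step 2. Nesting.} Put $P=2R+2$, and let $\Psi$ be any smooth $P$-periodic profile. Take a smooth $P$-periodic cutoff $\rho$ that is $0$ on $[-\Delta\varrho,\Delta\varrho]$ and $1$ outside $[-2\Delta\varrho,2\Delta\varrho]+P\Z$. For integers $M$ consider
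\[\Psi^{(M)}(y)=\chi(y)+\rho(y)\Psi(My),\]
where the smooth $P$-periodic function $\chi$ is still to be chosen. As $M\to\infty$, $e^{\pm\Psi^{(M)}}$ converges weakly to $e^{\pm\chi}a_\pm$, where $a_\pm(y)=P^{-1}\int_0^Pe^{\pm\rho(y)\Psi(z)}dz$. By Stone's theorem, $X^{\Psi^{(M)}}$ converges to the diffusion with generator
\[\frac{\sigma^2}2\big(g''-(\chi+\ln a_+)'g'\big),\qquad\sigma^2=\frac1{\Lambda a_+a_-}.\]
This $\sigma$ satisfies \eqref{sigma}, since $a_+a_-\ge1$ with equality where $\rho=0$. Choose $\chi$ so that the drift equals $v_\sigma$ on $[-R,R]$. By Step 1, all of $\varrho J_0$ is good for $\Psi^{(M)}$ when $M$ is large.

Next let $s$ stay at a fixed positive distance from $[-2\Delta\varrho,2\Delta\varrho]+P\Z$. Rescale space by $M$ and time by $M^2$; this does not affect goodness. The rescaled process starts at $Ms$, and within distance $cM$ of that point its drift differs from that of $X^\Psi$ by $O(1/M)$. So if $Ms\bmod P$ lies in a fixed compact set of good points of $\Psi$, then $s$ is good for $\Psi^{(M)}$ for all large $M$, uniformly in $s$. Since $Ms \bmod P$ equidistributes as $s$ runs over an interval,
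\[\liminf_{M\to\infty}\theta(\Psi^{(M)})\ge\frac{\varrho|J_0|}P+\Big(1-\frac{4\Delta\varrho}P\Big)\theta(\Psi).\]
Taking the supremum over $\Psi$ gives \eqref{theta} with $\theta_0=|J_0|/(4\Delta)$.
\end{proof}

\section{Proofs of the main theorems}\label{sMain}

\subsection{Proof of Theorem \ref{A}.}
The logarithmic scales and the range $\beta\le1/2$ are covered by Propositions \ref{pValley} and \ref{pHalf}. For $1/2<\beta<5/6$, combine Proposition \ref{pNeck} with Theorem \ref{C}(b).

Let $5/6\le\beta<1$. By Theorem \ref{C}(a), $\Var_x(Z_T/T^\beta)\to0$ for almost every $x$. So $\cL_x(T^\beta)$ consists of the Dirac masses at the finite limit points of $y_T=\E_xZ_T/T^\beta$. Apply Proposition \ref{pHill} with an exponent in $(\beta,1)$. Together with Chebyshev's inequality, it shows that typically $\limsup y_T=+\infty$. By reflection, typically $\liminf y_T=-\infty$. Since $|y_{T+1}-y_T|\le2T^{-\beta}$, every real number is a limit point. \qed

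\subsection{Proof of Theorem \ref{B}.}
(a) The upper bound $5/3$ follows from Theorem \ref{C}(a). For each rational $\beta\in(0,5/6)$, Theorem \ref{A} typically provides a subsequence along which $Z_T/T^\beta$ converges to a law that is not a Dirac mass. Along it, $\Var_x(Z_T)\ge cT^{2\beta}$. This gives the lower bound. The residual statement follows from Proposition \ref{pHill} and the bound $\Var_x(Z_T)\le T^2$.

(b) Given a rational $\gamma>1$, choose $\kappa\in(0,1/2)$ with $(1+\kappa)/(1-\kappa)<\gamma$. Apply Lemma \ref{Well} with $H=L^{1-\kappa}$. Then $L\le L^2/H=o((\ln T)^\gamma)$, and Lemma \ref{Baire} concludes. \qed

\subsection{Proof of Theorem \ref{D}.}
Choose $\alpha$ whose continued fraction grows so fast that
\[N_n\ge|q_n|^{3n}\qquad\text{and}\qquad\omega(T)\le|q_n|^{-3n}\ \text{ for all }T\ge\sqrt{N_n}.\]
Take $H=L|q_n|^{-n}$. Then \eqref{small} holds, and $H\ge L^{1/2}$ for large $n$.

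At the time given by Lemma \ref{Well} we have $\omega(T)\Var_x(Z_T)/\ln T\le C|q_n|^{-n}\to0$. Next apply Lemma \ref{Neck} with $\nu=\frac12(\delta_1+\delta_2)$ and a small fixed $\eps$. At a time $T\sim C_0\Lambda L^{6/5}|q_n|^{4n/5}$ we get
\[\Var_x(Z_T)\ge cL^2\ge c'\,T^{5/3}|q_n|^{-4n/3}\ge c'\,|q_n|^{5n/3}\,\omega(T)T^{5/3}.\]
Both assertions now follow from Lemma \ref{Baire}. \qed

\end{document}
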